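\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Aspherical Arrangements and Real Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an irreducible real hyperplane arrangement whose complexified complement is aspherical, we show that its minimal real blow-up is tiled by flag polytopes. This closed manifold is therefore nonpositively curved and aspherical, and its fundamental group embeds in a right-angled Coxeter group. For an arbitrary building set of such an arrangement, we show that asphericity of the blow-up is equivalent to nonpositive curvature, and that both are decided by a simple condition on the building set. The converse implication, from the real blow-up to the complex complement, holds for graphic arrangements but fails in general.
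\end{abstract}

\maketitle
\baselineskip=15pt

\section{Introduction}

The braid arrangement gives rise to two aspherical spaces. One is the complement of its complexification, a classifying space for the pure braid group. The other is the moduli space $\overline{\mathcal M}_{0,n}(\R)$, obtained from real projective space by blowing up the nonnormal crossings \cite{kap}. Davis, Januszkiewicz and Scott \cite{djs} showed that the cubes dual to its tiling by associahedra carry a metric of nonpositive curvature. Both constructions make sense for every real arrangement \cite{dp}. For irreducible reflection arrangements both spaces are again aspherical, but by unrelated arguments \cite{del,djs}. This paper answers the question of whether one kind of asphericity forces the other. For irreducible arrangements of any rank, \emph{asphericity of the complex complement implies asphericity of the minimal real blow-up}, and the converse is false.

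We do not know that this question has been printed as a conjecture, but several cases are in the literature. In rank three, the implication amounts to the criterion of Falk and Randell that an aspherical arrangement has no simple triangle \cite{fr2}. The curvature of blow-ups of simplicial arrangements is studied in \cite{djs}, with a criterion for Coxeter groups in \cite[Theorem 3.5.1]{djs2}; a complex counterpart is developed in \cite{dh}. Our topological input is a necessary condition for asphericity due to Yoshinaga \cite{yos}, called cleanliness. The closest earlier result is \cite[Proposition 3.7]{disc}: for a clean arrangement, the cube complex built on the chamber graph is nonpositively curved. That complex involves the walls of the chambers, whereas a blow-up involves their faces of every dimension.

Section~\ref{s:tile} describes the tiles of a blow-up and states the main result (Theorem~\ref{t:main}), which covers all building sets. Section~\ref{s:faces} shows that faces of a chamber which form products in pairs form a product all together (Theorem~\ref{t:product}), and deduces that the tiles are flag (Theorem~\ref{t:flag}). Section~\ref{s:geometry} finds essential spheres in the remaining blow-ups and completes the proof. It ends with the fundamental groups (Theorem~\ref{t:group}) and with the converse.

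\section{Tiling Real Blow-ups}
\label{s:tile}

\subsection{}
Let $V$ be a real vector space of dimension $n\geq 2$, and let $\A$ be a finite set of linear hyperplanes with $\bigcap\A=0$. Choose a defining form $\al_H$ for each $H\in\A$. The \emph{complex complement} is
$$M(\A)=\{z\in V\otimes\Cx \mid \al_H(z)\neq 0 \text{ for all } H\in\A\}.$$

A \emph{flat} is a set of hyperplanes of the form $\A_p=\{H\in\A\mid p\in H\}$, where $p\in V$. We regard a flat $X$ as an arrangement in $V_X=V/\bigcap X$, and call $\dim V_X$ its \emph{rank}. The smallest flat containing $X$ and $X'$ is denoted $X\vee X'$.

We write $X=X_1\oplus\cdots\oplus X_k$ when the flat $X$ is the disjoint union of nonempty flats $X_i$ and the natural map $V_X\to\prod V_{X_i}$ is an isomorphism. The flats contained in $X$ are then exactly the unions of flats contained in the $X_i$, and these unions are again direct sums. A nonempty flat is \emph{reducible} if it has such a decomposition with $k\geq2$, and \emph{irreducible} otherwise. Every nonempty flat is uniquely a direct sum of irreducible ones, its \emph{components}.

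\begin{defn}[\cite{dp}]
A \emph{building set} is a set $\G$ of nonempty flats such that every nonempty flat $X$ is the direct sum of the maximal members of $\G$ contained in $X$. These members are the \emph{factors} of $X$. We always require $\A\in\G$.
\end{defn}

Every building set contains all irreducible flats. The irreducible flats together with $\A$ form the \emph{minimal} building set.

\begin{lem}
\label{l:join}
Let $X,X'\in\G$.
\begin{enumerate}
\item If $X\cap X'\neq\emptyset$, then $X\vee X'\in\G$.
\item If $X\vee X'\notin\G$, then $X\vee X'=X\oplus X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of $X,X'$ lies in a factor of $X\vee X'$. If they lie in the same factor, as they must when they meet, then that factor is all of $X\vee X'$. If they lie in different factors, then their union is a flat and the sum is direct.
\end{proof}

\begin{defn}
The \emph{blow-up} $Y=Y(\A,\G)$ is the closure of the image of the map
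$$\Pj(V)-\bigcup_{H\in\A}\Pj(H)\ \longrightarrow\ \prod_{X\in\G}\Pj(V_X).$$
For $X\in\G$, the members of $\G$ contained in $X$ form a building set for the arrangement $X$ in $V_X$. We denote the corresponding blow-up by $Y_X$.
\end{defn}

The space $Y$ is the real locus of the wonderful model of De Concini and Procesi \cite{dp}. It is a closed, connected manifold of dimension $n-1$. The points added in the closure form a union of hypersurfaces $D_X$ with normal crossings, one for each $X\in\G-\{\A\}$.

\subsection{}
Let $C$ be a chamber, that is, a component of $V-\bigcup\A$. A \emph{face flat} of $C$ is a flat $\A_p$ with $p$ in the closure of $C$. Face flats correspond bijectively to the faces of this closed cone. They are closed under intersection, since $\A_p\cap\A_q=\A_{p+q}$ for $p,q$ in the closure of $C$. Thus any family of face flats is contained in a smallest face flat, its \emph{$C$-join}, which corresponds to the intersection of the faces.

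If $\A_p=Z_1\oplus\cdots\oplus Z_m$ is a face flat, then so is each $Z_j$. Indeed, take $c\in C$ and a vector $u$ which maps to zero in $V_{Z_j}$ and to the image of $c$ in the other $V_{Z_i}$. For small $\delta>0$, the point $p+\delta u$ lies in the closure of $C$ and has flat $Z_j$. In the same way, the face flats inside $\A_p$ are exactly the unions of face flats inside the $Z_j$. Hence the face flats in $\G$ form a building set for the lattice of face flats, in the sense of \cite{fk}.

\begin{defn}
The simplicial complex $\N(C)$ has as vertices the face flats of $C$ which lie in $\G-\{\A\}$. A set of vertices is a simplex if, whenever two or more of its members are pairwise incomparable, their $C$-join does not lie in $\G$.
\end{defn}

We use the following description of the tiles. The geometric part is in \cite{djs,gai}, and the face poset of an iterated truncation is computed in \cite{fk}.

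\begin{thm}
\label{t:tile}
The hypersurfaces $D_X$ cut $Y$ into cells, one for each pair $\pm C$ of chambers. The cell of $C$ is combinatorially the simple polytope obtained from a cross-section of $C$ by truncating, in increasing order of dimension, the faces whose flats lie in $\G$. It has one facet for each vertex $X$ of $\N(C)$, and this facet lies in $D_X$. A set of facets has a common point if and only if it corresponds to a simplex of $\N(C)$.
\end{thm}

\begin{exmp}
For an irreducible reflection arrangement with its minimal building set, the vertices of $\N(C)$ are the proper connected induced subgraphs of the Coxeter graph. The tile is the graph-associahedron of Carr and Devadoss \cite{cd}.
\end{exmp}

Since the crossings are normal, the cells dual to this tiling are cubes. There is one vertex for each tile, with link $\N(C)$. We give $Y$ the \emph{cubical metric}, in which each cube is a Euclidean unit cube. A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. By Gromov's criterion, the cubical metric is nonpositively curved if and only if every $\N(C)$ is flag, and in that case $Y$ is aspherical \cite[II.5.20, II.4.1]{bh}.

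\subsection{}
One obstruction to flagness comes from the building set alone.

\begin{defn}
A building set $\G$ is \emph{binary} if every reducible member of $\G$ is the direct sum of two members of $\G$.
\end{defn}

For the coordinate arrangement, this is the condition of Postnikov, Reiner and Williams for a nestohedron to be flag \cite{prw}. Our main result says that when $M(\A)$ is aspherical there is no other obstruction.

\begin{thm}
\label{t:main}
Let $\A$ be a real arrangement with $M(\A)$ aspherical, and let $\G$ be a building set. The following are equivalent.
\begin{enumerate}
\item $\G$ is binary.
\item The cubical metric on $Y(\A,\G)$ is nonpositively curved.
\item $Y(\A,\G)$ is aspherical.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{ss:proof}. The only member of the minimal building set that can be reducible is $\A$ itself, so we obtain the following.

\begin{cor}
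\label{c:min}
Suppose $M(\A)$ is aspherical. The minimal blow-up of $\A$ is aspherical if and only if $\A$ has at most two components. In particular, it is nonpositively curved when $\A$ is irreducible.
\end{cor}

\begin{exmp}
The hypothesis holds for simplicial arrangements \cite{del}, for real supersolvable arrangements \cite{fr1,ter}, and for the arrangements defined by ideals in classical root systems \cite{ar}. In the last two families the chambers need not be simplicial, and different chambers may give different tiles.
\end{exmp}

\section{Faces of Chambers}
\label{s:faces}

\subsection{}
A \emph{sign vector} is an element $\ep\in\{+1,-1\}^{\A}$. It is \emph{consistent} on a subset $B\subset\A$ if some $v\in V$ satisfies $\ep_H\al_H(v)>0$ for all $H\in B$.

\begin{defn}
The arrangement $\A$ is \emph{clean} if every sign vector which is consistent on each flat of rank two is consistent on $\A$.
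\end{defn}

\begin{thm}[Yoshinaga \cite{yos}]
\label{t:clean}
If $\A$ is not clean, then $\pi_{r-1}(M(\A))\neq0$ for some $3\leq r\leq n$.
\end{thm}

We include a proof for completeness. The sphere is Yoshinaga's. We detect it in the complement of $r+1$ generic hyperplanes, a space whose homotopy type was determined by Hattori \cite{hat}.

\begin{proof}
Take a sign vector which is consistent on the flats of rank two but not on $\A$. After changing the signs of the forms, we may assume that all its entries are $+1$. Let $X$ be a minimal flat on which it is inconsistent. The rank $r$ of $X$ is at least three.

By Gordan's theorem, the forms $\al_H$ with $H\in X$ satisfy a nontrivial linear relation with nonnegative coefficients. Choose one of minimal support. This support is a minimal dependent set, since a second relation could be used to remove one of its elements. The sign vector is inconsistent on the support, so the smallest flat containing the support is $X$. After positive rescaling, we therefore have $r+1$ of the forms, say $\be_0,\dots,\be_r$, such that $\be=(\be_0,\dots,\be_r)$ identifies $V_X$ with the hyperplane $t_0+\cdots+t_r=0$ of $\R^{r+1}$.

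Let $S$ be a sphere about the origin of $V_X$. For $x\in S$, the hyperplanes of $X$ through $x$ form a flat smaller than $X$, so their forms are all positive on some vector. The same vector serves for all points near $x$. A partition of unity gives a continuous map $v:S\to V_X$ such that
$$\al_H(v(x))>0\quad\text{whenever } H\in X \text{ and } \al_H(x)=0.$$
Identify $V_X$ with a complement to $\bigcap X$ in $V$, and choose $p$ with $\A_p=X$. For small $\delta>0$, the formula
$$f(x)=p+\delta\,\bigl(v(x)+ix\bigr)$$
defines a map $f:S\to M(\A)$. No $\be_j(f(x))$ lies in $(-\infty,0]$. Its argument $\theta_j(x)\in(-\pi,\pi)$ is therefore continuous in $x$, and it has the same sign as $\be_j(x)$.

Suppose $f$ extends to a map from the ball into $M(\A)$. Then each $\theta_j$ extends to a continuous argument of $\be_j\circ f$ on the ball. Nonzero complex numbers with sum zero cannot all have the same argument. Thus $\theta=(\theta_0,\dots,\theta_r)$ maps the ball into the complement $U$ of the diagonal line in $\R^{r+1}$.

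On the other hand, for $x\in S$, every point of the segment from $\theta(x)$ to $\be(x)$ has a positive coordinate and a negative one. So $\theta|_S$ is homotopic in $U$ to $\be|_S$, which is a homotopy equivalence $S\to U$. This contradiction shows that $f$ is essential.
\end{proof}

\subsection{}
The next theorem is the central step. It assumes nothing about how the given faces meet inside the chamber.

\begin{thm}
\label{t:product}
Let $\A$ be clean, and let $X_1,\dots,X_k$ be nonempty face flats of a chamber $C$. Suppose that $X_i\vee X_j=X_i\oplus X_j$ whenever $i\neq j$. Then $X=X_1\cup\cdots\cup X_k$ is a face flat of $C$, and $X=X_1\oplus\cdots\oplus X_k$.
\end{thm}

The proof requires two lemmas. Choose the signs of the forms $\al_H$ so that all of them are positive on $C$.

\begin{lem}
\label{l:signs}
Under the hypotheses of Theorem~\ref{t:product}, choose for each $i$ a chamber $C_i$ of the arrangement $X_i$ in $V_{X_i}$. Then there is $v\in V$ whose image in each $V_{X_i}$ lies in $C_i$, and which satisfies $\al_H(v)>0$ for all $H\notin X$.
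\end{lem}

\begin{proof}
The $X_i$ are disjoint. Let $\ep$ be the sign vector which agrees with $C_i$ on $X_i$ for every $i$ and equals $+1$ outside $X$. We must show that $\ep$ is consistent on $\A$. By cleanliness, it is enough to consider a flat $Z$ of rank two.

Suppose $Z$ meets at most one of the given flats, say $Z\cap X\subset X_i$. Choose $p$ in the closure of $C$ with $\A_p=X_i$, and choose $u\in V$ whose image lies in $C_i$. For small $\delta>0$, the point $p+\delta u$ has the signs of $C_i$ on $X_i$, and all other forms are positive on it. So it realizes $\ep$ on $Z$.

Otherwise $Z$ contains some $H\in X_i$ and $H'\in X_j$ with $i\neq j$. The set $\{H,H'\}$ is a flat of rank two inside $X_i\oplus X_j$, and so it equals $Z$. Two independent forms take every pair of signs.
\end{proof}

\begin{lem}
\label{l:half}
Let $Z$ be a flat and $\phi$ a nonzero linear form on $V_Z$. Then $\phi$ is negative on some chamber of $Z$.
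\end{lem}

\begin{proof}
Choose a basis $\al_1,\dots,\al_r$ of $V_Z^*$ among the forms of $Z$, and change signs so that $\phi=\sum c_j\al_j$ with all $c_j\geq0$. Then $\phi<0$ on the orthant where all $\al_j<0$, and this orthant contains a chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
Consider the convex cone
$$\Omega=\{v\in V\mid \al_H(v)>0\text{ for all }H\notin X\}$$
and the natural map $q:V\to E=V_{X_1}\times\cdots\times V_{X_k}$. We claim that $q(\Omega)=E$.

If not, the convex cone $q(\Omega)$ lies in a closed halfspace $\phi\geq0$. Write $\phi=\phi_1+\cdots+\phi_k$, where $\phi_i$ is a linear form on $V_{X_i}$ and some $\phi_i$ is nonzero. For each nonzero $\phi_i$, Lemma~\ref{l:half} gives a chamber $C_i$ on which $\phi_i<0$. Choose the remaining $C_i$ arbitrarily. Then $\phi<0$ on $C_1\times\cdots\times C_k$. But $q(\Omega)$ meets this product by Lemma~\ref{l:signs}, a contradiction.

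In particular, there is a point $p\in\Omega$ with $q(p)=0$. The forms of $X$ vanish at $p$ and all others are positive there. So $p$ lies in the closure of $C$, and $X=\A_p$ is a face flat. The map $q$ is onto and has kernel $\bigcap X$, so the sum is direct.
\end{proof}

\begin{rem}
The theorem excludes two different configurations. The flats $X_i$ might fail to form a direct sum, as happens for the three sides of a simple triangle. They might also form a direct sum whose subspace misses the chamber. This happens for a triangular prism in rank four whose three lateral walls cross normally at a point outside the prism.
\end{rem}

\subsection{}
Call $X,X'\in\G-\{\A\}$ \emph{compatible} if one contains the other or if $X\vee X'\notin\G$. Let $\K$ be the flag complex on $\G-\{\A\}$ whose simplices are the sets of pairwise compatible flats. It does not depend on a chamber.

\begin{thm}
\label{t:flag}
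Let $\A$ be clean and $\G$ binary. For every chamber $C$, the complex $\N(C)$ is a full subcomplex of $\K$. In particular, $\N(C)$ is flag.
\end{thm}

\begin{proof}
We first check that $\N(C)\subset\K$. Let $X,X'$ be incomparable vertices joined by an edge of $\N(C)$, with $C$-join $J\notin\G$. If $X\vee X'$ belonged to $\G$, it would lie in one factor of $J$. That factor is a face flat, so it would equal $J$. This is impossible, and so $X$ and $X'$ are compatible.

Now take a set of pairwise compatible vertices of $\N(C)$, and let $X_1,\dots,X_k$ be pairwise incomparable members of it, with $k\geq2$. We must show that their $C$-join is not in $\G$. By Lemma~\ref{l:join}, we have $X_i\vee X_j=X_i\oplus X_j$ for $i\neq j$. Theorem~\ref{t:product} then shows that the $C$-join is $X=X_1\oplus\cdots\oplus X_k$.

Suppose $X\in\G$. Among the members of $\G$ which lie in $X$ but in no single $X_i$, choose a minimal one $Z$. It is the direct sum of its nonempty intersections with the $X_i$, so it is reducible. As $\G$ is binary, $Z=Z'\oplus Z''$ with $Z',Z''\in\G$. By minimality, $Z'\subset X_i$ and $Z''\subset X_j$ for some $i\neq j$. Two applications of Lemma~\ref{l:join} give
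$$X_i\vee X_j=(X_i\vee Z)\vee X_j\in\G,$$
contrary to compatibility.
\end{proof}

\section{Geometry of Real Blow-ups}
\label{s:geometry}

\subsection{}
We now show that asphericity fails when $\G$ is not binary. The three lemmas below hold for every real arrangement.

\begin{lem}
\label{l:retract}
For each $X\in\G$, the manifold $Y_X$ is a retract of $Y$.
\end{lem}

\begin{proof}
Forgetting the coordinates indexed by $Z\not\subset X$ maps $Y$ to $Y_X$. Choose $p$ with $\A_p=X$. For every $Z\not\subset X$, the image of $p$ in $V_Z$ is nonzero and defines a point $[p]_Z\in\Pj(V_Z)$.

Let $v\in V$ lie on no hyperplane of $X$. For small $t>0$, the point $p+tv$ lies on no hyperplane of $\A$. As $t\to0$, its $Z$-coordinate is constantly $[v]_Z$ when $Z\subset X$, and tends to $[p]_Z$ otherwise. Taking closures, we see that $Y$ contains $Y_X\times\{([p]_Z)_{Z\not\subset X}\}$. This is a section of the projection.
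\end{proof}

\begin{lem}
\label{l:split}
If $\G$ is not binary, then some $X\in\G$ has a decomposition $X=X_1\oplus\cdots\oplus X_k$ such that
\begin{enumerate}
\item $k\geq3$ and each $X_i$ belongs to $\G$, and
\item every member of $\G$ properly contained in $X$ lies in some $X_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be minimal among the reducible members of $\G$ which are not the direct sum of two members. Call a union of components of $X$ a \emph{summand}. Let $X_1,\dots,X_k$ be the maximal ones among the proper summands which belong to $\G$. They cover $X$, since each component belongs to $\G$.

Fix $i$. We claim that no member $Z\subsetneq X$ of $\G$ meets both $X_i$ and $X-X_i$. Otherwise take a minimal such $Z$. It is reducible, so the choice of $X$ gives $Z=Z'\oplus Z''$ with $Z',Z''\in\G$. By the choice of $Z$, we may assume $Z'\subset X_i$ and $Z''\subset X-X_i$.

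Let $T$ be the union of the components of $X$ which meet $Z''$; it is disjoint from $X_i$. Repeated use of Lemma~\ref{l:join} shows that $T\in\G$, and then that
$$X_i\oplus T=(X_i\vee Z)\vee T\in\G.$$
This summand is larger than $X_i$, so it equals $X$. Thus $X$ is the direct sum of two members of $\G$, a contradiction.

The claim gives (2), and it shows that the $X_i$ are pairwise disjoint. They are proper summands covering $X$, so $k\geq 2$, and the choice of $X$ excludes $k=2$.
\end{proof}

\begin{lem}
\label{l:bundle}
For $X$ as in Lemma~\ref{l:split}, the group $\pi_{k-1}(Y_X)$ contains a copy of $\Z$.
\end{lem}

\begin{proof}
Condition (2) places $Y_X$ inside $\Pj(V_X)\times Y_{X_1}\times\cdots\times Y_{X_k}$. A point $y_i\in Y_{X_i}$ has a coordinate in $\Pj(V_{X_i})$, which is a line $L_i(y_i)\subset V_{X_i}$. Writing vectors of $V_X$ as $(v_1,\dots,v_k)$, set
$$B=\bigl\{\bigl([v_1,\dots,v_k],\,y_1,\dots,y_k\bigr)\bigm| v_i\in L_i(y_i)\text{ for all }i\bigr\}.$$
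This is the projective bundle of $L_1\oplus\cdots\oplus L_k$ over $\prod Y_{X_i}$.

The image of the hyperplane complement consists of the points of $B$ for which every $v_i$ is nonzero and every $y_i$ lies in the hyperplane complement of $X_i$. These points are dense in the compact set $B$, so $Y_X=B$. The line bundle $L_1$ provides a section. By the homotopy exact sequence, the homotopy groups of the fiber $\R\Pj^{k-1}$ inject into those of $Y_X$. Finally, $\pi_{k-1}(\R\Pj^{k-1})=\Z$.
\end{proof}

\subsection{}
\label{ss:proof}
The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The arrangement is clean by Theorem~\ref{t:clean}. If $\G$ is binary, then all vertex links of the cubical structure are flag by Theorems~\ref{t:tile} and~\ref{t:flag}. So (1) implies (2), and (2) implies (3) by the Cartan--Hadamard theorem.

If $\G$ is not binary, take $X$ as in Lemma~\ref{l:split}. By Lemmas~\ref{l:retract} and~\ref{l:bundle}, we have $\pi_{k-1}(Y)\neq0$ with $k-1\geq2$. So (3) implies (1).
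\end{proof}

\begin{rem}
The proof uses asphericity of $M(\A)$ only through cleanliness. Theorem~\ref{t:main} and Corollary~\ref{c:min} therefore hold for all clean arrangements.
\end{rem}

\subsection{}
The fullness in Theorem~\ref{t:flag} controls the fundamental group. Let $W$ be the right-angled Coxeter group with a generator $s_X$ for each $X\in\G-\{\A\}$, in which $s_X$ and $s_{X'}$ commute when $X$ and $X'$ are compatible. The next theorem extends results of Mostovoy \cite{mos} for the braid arrangement and of Yu \cite{yu} for reflection arrangements. The method is that of \cite{cw,hw}.

\begin{thm}
\label{t:group}
Let $M(\A)$ be aspherical and $\G$ binary. Recording the hypersurfaces crossed by a loop defines an injective homomorphism $\pi_1(Y)\to W$. Consequently $\pi_1(Y)$ is linear over $\Z$ and is residually a finite $2$-group.
\end{thm}

\begin{proof}
Label each edge of the cubical structure by $s_X$, where $D_X$ is the hypersurface it crosses. Opposite edges of a square have the same label, and adjacent edges have commuting labels. Reading labels along loops thus defines a homomorphism $\rho:\pi_1(Y)\to W$.

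Let $\Sigma$ be the Davis complex of $W$. It is a CAT(0) cube complex with vertex set $W$, in which every vertex has link $\K$ \cite{dav}. Reading labels along paths gives a $\rho$-equivariant cubical map from the universal cover $\widetilde Y$ to $\Sigma$. On links, this map is the inclusion of $\N(C)$ in $\K$, whose image is full by Theorem~\ref{t:flag}. Hence the map is a local isometry \cite[Theorem 1]{cw}, and so an isometric embedding \cite[II.4.14]{bh}. Since $\pi_1(Y)$ acts freely on $\widetilde Y$, the homomorphism $\rho$ is injective.

The standard reflection representation of $W$ is faithful. Its generators are integer matrices congruent to the identity modulo two. The group of all invertible integer matrices with this property is residually a finite $2$-group, as one sees by reducing modulo powers of two.
\end{proof}

\subsection{}
We finish with the converse of Corollary~\ref{c:min}. It holds for the arrangement $\A_\Gamma$ of a graph $\Gamma$, whose hyperplanes are $x_i=x_j$ for the edges $ij$, taken modulo their common intersection.

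\begin{cor}
Let $\Gamma$ be a $2$-connected simple graph with at least three nodes. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is chordal.
\item $M(\A_\Gamma)$ is aspherical.
\item The minimal blow-up of $\A_\Gamma$ is aspherical.
\end{enumerate}
\end{cor}

\begin{proof}
A chordal graph has a supersolvable arrangement \cite{sta}, so (1) implies (2) by \cite{fr1,ter}. The arrangement of a $2$-connected graph is irreducible, so (2) implies (3) by Corollary~\ref{c:min}.

Suppose $\Gamma$ has a chordless cycle of length $m\geq4$. Its edges form an irreducible flat $X$ of rank $m-1$, and the only irreducible flats properly inside $X$ are single hyperplanes. Thus $Y_X=\R\Pj^{m-2}$. By Lemma~\ref{l:retract}, the minimal blow-up is not aspherical.
\end{proof}

\begin{exmp}
The converse fails in general. Choose two points of $\R\Pj^2$ and three lines through each, none of them joining the two points. The resulting arrangement of rank three is irreducible, with two triple points and nine double points. Two sides of any triangular chamber pass through the same triple point, which is then a vertex of the triangle and is truncated. So every tile of the minimal blow-up has at least four sides, and the blow-up is nonpositively curved.

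However, a sign vector is consistent on all flats of rank two as soon as it is consistent on the two triples of lines, and there are $6\cdot6=36$ such vectors. The number of chambers in $\R^3$ is only $2(1+9+2\cdot2)=28$. The arrangement is not clean, and $\pi_2(M(\A))\neq0$ by Theorem~\ref{t:clean}.
\end{exmp}

\begin{rem}
For arrangements which are not clean, we do not determine which blow-ups are aspherical. It remains necessary that $\G$ be binary. The last example and the arrangement of a $4$-cycle show that, with $\G$ binary, both outcomes occur.
\end{rem}

\end{document}
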